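# Orientifold T-duality from one cochain lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Baraglia's T-duality theorem for circle bundles with an orientifold twist. The topological part follows from a cochain form of the Thom isomorphism, applied once to construct a T-dual and once more to find all others. The argument also shows that the uniqueness assertion, as stated in the 2011 preprint, is false. We give a counterexample, and prove uniqueness in full generality under the standard Poincaré condition. Existence, and the isomorphisms of twisted cohomology and of conformal Courant algebroids, are proved as originally stated.

## 1. The theorem

Let $M$ be a connected smooth manifold, not necessarily compact. A circle bundle $\pi:X\to M$, with structure group $O(2)$, has a fibre orientation system $\mathbb Z_\xi$, where $\xi\in H^1(M;\mathbb Z_2)$. It also has a twisted Chern class $c\in H^2(M;\mathbb Z_\xi)$. We usually omit pullbacks from the notation.

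A *background* is such a bundle together with classes $\epsilon,\alpha\in H^1(M;\mathbb Z_2)$ and a flux $h\in H^3(X;\mathbb Z_\epsilon)$. Isomorphisms of backgrounds are bundle isomorphisms over the identity of $M$ that preserve these classes.

Given two backgrounds, put $C=X\times_M\hat X$, with projections $p$ to $X$ and $\hat p$ to $\hat X$. Following [B1, Definition 3.3], the second is *T-dual* to the first if

$$\hat\epsilon=\epsilon,\qquad \hat\xi=\xi+\epsilon,\qquad \hat\alpha=\alpha+\xi, \tag{T1–3}$$

$$\pi_*h=\hat c,\qquad \hat\pi_*\hat h=c, \tag{T4}$$

$$p^*h=\hat p^*\hat h. \tag{T5}$$

Both equations in (T4) use one identification $\mathbb Z_\xi\otimes\mathbb Z_{\hat\xi}=\mathbb Z_\epsilon$.

The *Poincaré condition* of [BRS] refines (T5). Fix $m\in M$. Since $H^3(S^1)=0$, we can represent $h,\hat h$ by cocycles $Z,\hat Z$ that vanish on the circles over $m$. Then (T5) says that $\hat Z-Z=\delta B$ on $C$. The restriction of $B$ to the torus $X_m\times\hat X_m$ is a cocycle. Its class is an integer, written $\deg B$, times the product of the two fibre generators. The condition is:

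> **(P)** $B$ can be chosen with $\deg B=1$.

It does not depend on the choice of $Z,\hat Z$, because $H^2(S^1)=0$.

For a class $y\in H^1(\hat X;\mathbb Z_{\hat\xi})$, we write $\deg y=\hat\pi_*y\in\mathbb Z$ for its value on a fibre.

**Theorem.** *Let $(X,\epsilon,\alpha,h)$ be a background.*

**(a)** *It has a T-dual $(\hat X,\hat h)$ satisfying (P), and such a T-dual is unique up to isomorphism.*

**(b)** *If (P) is not required, its T-duals are, up to isomorphism, exactly*

$$(\hat X,\ \hat h+c\smile y),\qquad y\in H^1(\hat X;\mathbb Z_{\hat\xi}),\quad(\deg y)\,c=0.$$

*They form one isomorphism class if $c$ or $\hat c$ has infinite order. They form at most $\gcd(n,\hat n)$ classes if $c,\hat c$ have finite orders $n,\hat n$. For every $n\ge3$ there is an example with $\hat n=n$ and exactly $n$ classes.*

**(c)** *For every T-dual, with or without (P), the T-duality transformation is an isomorphism of 4-periodic twisted cohomology,*

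$$H^{i,\alpha,H}_\epsilon(X)\cong H^{i-1,\hat\alpha,\hat H}_\epsilon(\hat X).$$

*The conformal Courant algebroids of invariant sections, $\mathcal E(X,H)$ and $\mathcal E(\hat X,\hat H)$, are also isomorphic.*

The objects in (c) are defined in Section 5.

The theorem contains Propositions 3.1, 4.3 and 4.4 of [B1], with one necessary correction. Proposition 3.1 asserts uniqueness from (T1)–(T5) alone, and (b) shows that this is false. All references to [B1] are to the September 2011 preprint.

### Previous proofs

Bouwknegt, Evslin and Mathai [BEM] constructed T-duals of principal circle bundles using differential forms, which do not detect torsion. Bunke and Schick [BS] proved integral existence and uniqueness, using Thom classes on an auxiliary $S^3$-bundle and the cohomology of a classifying space. Non-principal bundles with $\epsilon=0$ were treated by Baraglia [B2], Mathai and Rosenberg [MR], and Gomi [G].

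For general $\epsilon$, the argument in [B1] uses the Leray–Serre spectral sequence of $C\to M$. It needs the differential $d_2$ with local coefficients, and studies $d_3$ through classifying spaces of dihedral groups.

The simplest earlier integral proof I know is that of Dove and Schick [DS], for principal torus bundles with $\epsilon=0$. It avoids classifying spaces. It forms the fibrewise join of $X$ and $\hat X$, translates (P) into the existence of a suitable Thom class there, and determines when Thom classes exist. It then computes the pushforwards of their restrictions and adjusts one to match $h$.

### What is new

Lemma 1 puts an arbitrary flux into a normal form from which the dual flux, (T4), (T5) and (P) can be read off. The same lemma puts an arbitrary $B$ into normal form, which lists all T-duals. This removes the join and the steps associated with it. No spectral sequence, classifying space or gerbe is used, and the orientifold twist requires no extra work. I have not found the counterexample or the bound in (b) in the literature.

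Several ingredients are known:

- Lemma 1 is a form of Hirsch's classical cochain model of a sphere bundle.
- Identity (2) appears for forms in [BEM]. Kahle and Valentino [KV], following Freed, use it for differential cocycles. They start from two given bundles and a trivialisation of the product of their Chern cocycles.
- The use of gauge transformations, and the real-coefficient argument in Section 5.2, come from [BS].
- In (c), the exchange of components comes from [BEM, B1], and the derived-bracket argument from Cavalcanti and Gualtieri [CG]. We reduce to invariant forms by an explicit version of the classical averaging homotopy.

### Standard facts used

1. **Thom isomorphism.** Let $D$ be the disc bundle bounded by $X$. There is a unique $U\in H^2(D,X;\mathbb Z_\xi)$ restricting to the generator on each fibre. For each local system $\Lambda$ on $M$, multiplication by $U$ is an isomorphism
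$$H^k(M;\Lambda)\to H^{k+2}(D,X;\mathbb Z_\xi\otimes\Lambda).$$
The map $\pi_*$ is the coboundary of the pair $(D,X)$ followed by the inverse of this isomorphism. The sequence of the pair becomes the Gysin sequence. The class $c$ is the Euler class, with its sign fixed in Lemma 1.

2. **Exponential sequence.** The bundle of groups $G=\mathbb R_\xi/\mathbb Z_\xi$ acts on $X$ by rotating the fibres. The sequence $\mathbb Z_\xi\to\mathbb R_\xi\to G$ shows that $c$ classifies circle bundles with orientation system $\mathbb Z_\xi$, and that every $c$ occurs. It also shows that every class in $H^1(M;\mathbb Z_\xi)$ is $g^*\tau$ for a smooth section $g$ of $G$. Here $\tau\in H^1(G;\mathbb Z_\xi)$ has fibre degree one and vanishes on the zero section.

3. **De Rham theory.** Over $\mathbb R$, the map $\pi_*$ is fibre integration, and $c$ is represented by the curvature of any connection.

## 2. Two lemmas

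We use normalised singular cochains and write cup products by juxtaposition. A cochain on $X$ is *basic* if it is pulled back from $M$. Pullback is injective, since every simplex in $M$ lifts to $X$. Basic cochains of positive degree vanish on fibres. All coefficient systems are pulled back from the base.

Call $A\in C^1(X;\mathbb Z_\xi)$ *angular* if $\delta A$ is basic and $A$ represents the generator on every fibre. This is the integral analogue of a connection form. An angular cochain remains angular when the bundle is pulled back.

**Lemma 1.** *Every cocycle representing $c$ is $\delta A$ for some angular $A$. For any angular $A$, the following hold.*

(i) *If $w$ is a cochain on $X$ and $\delta w$ is basic, then*
$$w=a+Ab+\delta f$$
*for a basic cochain $a$, a basic cocycle $b$, and a cochain $f$ on $X$.*

(ii) *Let $a$ be basic and let $b$ be a basic cocycle of even degree. If $a+Ab$ or $a+bA$ is a cocycle, then $\pi_*$ sends its class to $[b]$.*

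*Proof.* Put $Q=C^*(X)/C^*(M)$. In the exact sequence

$$0\to C^*(D,X)\to C^*(D)/C^*(M)\to Q\to0,$$

the middle complex is acyclic, since $D\to M$ is a homotopy equivalence. Hence $H^k(Q)\cong H^{k+1}(D,X)$.

Restriction to fibres shows that the representatives of the class corresponding to $U$ are exactly the angular cochains. Explicitly, if $\delta A=\kappa$ is basic and $\tilde A$ extends $A$ to $D$, then $U=[\delta\tilde A-\kappa]$. So $[\kappa]$ is the Euler class up to a universal sign, and we take $c=[\kappa]$, in agreement with the curvature convention. Adding basic cochains to $A$ produces every representative of $c$.

For a basic cocycle $b$, the isomorphism sends $[Ab]$ to $U\smile[b]$. Thus (i) is the surjectivity of the Thom isomorphism. If $b$ has even degree, it sends $[bA]$ to $[b]\smile U=U\smile[b]$. So (ii) is the definition of $\pi_*$. ∎

**Lemma 2.** *For every $e\in H^1(M;\mathbb Z_\xi)$ there is a bundle automorphism $\phi$ of $X$ such that*
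$$\phi^*x=x+e\smile\pi_*x\qquad\text{for all }x\in H^3(X;\mathbb Z_\epsilon).$$

*Proof.* Write $e=g^*\tau$ and let $\phi$ be rotation by $g$. Let $\mu,\mathrm{pr}:X\times_MG\to X$ be the action and the projection.

The cocycle $\mu^*A-\mathrm{pr}^*A$ has degree one on the fibres of $\mathrm{pr}$ and vanishes on the zero section. By the Gysin sequence these two properties determine its class, so it represents $\tau$. Pulling back along the section defined by $g$ gives $[\phi^*A-A]=e$.

By Lemma 1, $x=[a+Ab]$ with $[b]=\pi_*x$. Hence $\phi^*x-x=[(\phi^*A-A)b]=e\smile\pi_*x$. ∎

## 3. Existence and uniqueness

**Existence.** Choose an angular $A$ on $X$ and put $\kappa=\delta A$. By Lemma 1, $h$ has a representative

$$Z=a+A\hat\kappa,$$

where $a$ is basic and $\hat\kappa$ is a basic cocycle representing $\pi_*h$. The equation $\delta Z=0$ says that $\delta a+\kappa\hat\kappa=0$ on $M$.

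Define $\hat\epsilon,\hat\xi,\hat\alpha$ by (T1–3). Let $\hat X$ be the circle bundle with Chern class $[\hat\kappa]$, and choose an angular $\hat A$ on it with $\delta\hat A=\hat\kappa$. Set

$$\hat Z=a+\kappa\hat A. \tag{1}$$

Then $\delta\hat Z=\delta a+\kappa\hat\kappa=0$. The class $\hat h=[\hat Z]$ satisfies (T4) by Lemma 1(ii). On $C$, the Leibniz rule gives

$$\hat Z-Z=\kappa\hat A-A\hat\kappa=\delta(A\hat A). \tag{2}$$

This proves (T5). It also proves (P) at every point of $M$, since $Z$ and $\hat Z$ vanish on fibres and $\deg(A\hat A)=1$.

Because $A$ stays on the left and $\hat A$ on the right, no cochains need to be commuted. This is why the computation works over $\mathbb Z$.

**All T-duals.** By (T2) and (T4), any other T-dual can be identified with $(\hat X,\hat h')$ for some $\hat h'$. Represent $\hat h'$ by a cocycle $\hat Z'$ vanishing on $\hat X_m$, and take any $B$ with $\delta B=\hat Z'-Z$. By (2),

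$$\delta(B-A\hat A)=\hat Z'-\hat Z.$$

The right side is basic for the circle bundle $\hat p:C\to\hat X$, on which $A$ is angular. Lemma 1(i) for this bundle gives

$$B=A(\hat A+y)+a'+\delta f,$$

where $y$ is a 1-cocycle and $a'$ is a 2-cochain, both on $\hat X$.

Taking coboundaries gives $\hat Z'=\hat Z+\kappa y+\delta a'$. In particular $a'$ is closed on the circle $\hat X_m$, hence exact there. Writing $y$ also for its class, we obtain

$$\hat h'=\hat h+c\smile y,\qquad \deg B=1+\deg y. \tag{3}$$

Conversely, every class $\hat h+c\smile y$ satisfies (T5), since $c$ vanishes on $C$. Its pushforward is $c+(\deg y)c$, so it satisfies (T4) exactly when $(\deg y)c=0$. This proves the description in (b).

**Uniqueness.** By the Gysin sequence, two classes $y$ of the same degree differ by some $e\in H^1(M;\mathbb Z_{\hat\xi})$. The corresponding dual fluxes differ by $c\smile e$ and both push forward to $c$. By Lemma 2 they are related by an automorphism of $\hat X$. So the isomorphism class of a T-dual is determined by $\deg y$.

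If (P) holds, choose $B$ of degree one. Then $\deg y=0$ by (3), so the T-dual is isomorphic to $(\hat X,\hat h)$. This proves (a). ∎

## 4. T-duals without the Poincaré condition

**The bound.** By the Gysin sequence, the possible values of $r=\deg y$ are the integers with $r\hat c=0$. For a T-dual we also need $rc=0$. If either class has infinite order, then $r=0$ and the T-dual is unique.

Otherwise $r$ is a common multiple of the orders $n$ and $\hat n$. Choose $y_0$ of degree $\hat n$. Adding $ny_0$ to $y$ leaves $c\smile y$ unchanged and adds $n\hat n$ to $r$. So only $r$ modulo $n\hat n$ matters. This leaves at most $n\hat n/\operatorname{lcm}(n,\hat n)=\gcd(n,\hat n)$ classes.

**The counterexample.** Let $n\ge3$, take $\epsilon=\alpha=0$, and let

$$M=(S^3/\mathbb Z_{n^2})\times(S^3/\mathbb Z_n).$$

Let $u$ and $v$ generate $H^2$ of the two lens spaces. Their orders are $n^2$ and $n$.

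Let $Y\to S^3/\mathbb Z_n$ be the principal circle bundle with Chern class $v$, and put $\hat X=(S^3/\mathbb Z_{n^2})\times Y$. The Gysin sequence gives

$$H^1(\hat X;\mathbb Z)=H^1(Y;\mathbb Z)=\mathbb Zy,\qquad\deg y=n.$$

By the Künneth theorem, $\hat h=u\smile y$ has order $n^2$. Its pushforward is $nu$.

For oriented bundles with $\epsilon=0$, conditions (T1)–(T5) are symmetric. So (a) provides a background $(X,h)$, with $c=nu$, of which $(\hat X,\hat h)$ is a T-dual. Since $nc=0$, all the classes

$$\hat h_j=\hat h+c\smile jy=(1+jn)\,u\smile y,\qquad 0\le j<n,$$

satisfy (T4) and (T5).

An automorphism of $\hat X$ over $M$ fixes $u$ and sends $y$ to $\pm y$. It therefore sends $\hat h_j$ to $\pm\hat h_j$. The $\hat h_j$ are distinct, and $\hat h_j=-\hat h_k$ would force $n\mid2$. So these $n$ T-duals are pairwise non-isomorphic. This completes (b). ∎

**Remark.** The class $c\smile y$ in this example contradicts Lemma 3.3 of [B1]. The proof there treats the vanishing of the Bockstein of a class with finite coefficients as the vanishing of the class itself. It implies only that the class has an integral lift. The uniqueness theorems of [BS, BRS, DS] are unaffected, since their definitions include (P) or an equivalent condition.

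## 5. Twisted cohomology and conformal Courant algebroids

Let $L,V,\hat V,W$ be the flat orthogonal line bundles of $\epsilon,\xi,\hat\xi,\alpha$. Thus $V\otimes\hat V=L$, and $\hat\alpha$ corresponds to $\hat W=W\otimes V$.

For a closed form $H\in\Omega^3(X;L)$, the group $H^{i,\alpha,H}_\epsilon(X)$ is the cohomology of

$$S^i(X)=\bigoplus_{j\in\mathbb Z}\Omega^{i+2j}(X;W\otimes L^j),\qquad d_H=d+H\wedge{}.$$

It is 4-periodic because $L^2$ is trivial. Up to isomorphism it depends only on $[H]$, since $d_{H+d\beta}=e^{-\beta}d_He^{\beta}$. On $\hat X$ we use $\hat W$ in place of $W$.

### 5.1. Reduction to invariant forms

Locally over $M$, orient the fibres. Let $R_t$, for $t\in\mathbb R/\mathbb Z$, be the rotations, with generating vector field $\partial$. Put

$$\Pi=\int_0^1R_t^*\,dt,\qquad K=\int_0^1\left(t-\tfrac12\right)\iota_\partial R_t^*\,dt.$$

Reversing the orientation replaces $(\partial,R_t)$ by $(-\partial,R_{1-t})$ and changes neither operator. So both are globally defined. The operator $\Pi$ projects onto the invariant forms and commutes with $d$ and $K$.

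Cartan's formula and integration by parts give

$$dK+Kd=\int_0^1\left(t-\tfrac12\right)\frac{d}{dt}R_t^*\,dt=1-\Pi.$$

In particular, every de Rham class has an invariant representative.

Now let $H$ be closed and invariant. Then $(S^*,d_H)$ is the direct sum of the subcomplexes $\operatorname{im}\Pi$ and $\ker\Pi$. On $\ker\Pi$ we have

$$d_HK+Kd_H=1+N,\qquad N\omega=H\wedge K\omega+K(H\wedge\omega).$$

The operator $N$ raises form degree by two, so it is nilpotent. Thus $1+N$ is an invertible chain map that is homotopic to zero. Therefore **$\ker\Pi$ is acyclic**.

### 5.2. Choice of forms

The T-duality transformation is defined using a *differential T-duality triple*. This consists of connection forms $\theta,\hat\theta$ of fibre integral one, with curvatures $F,\hat F$, and a form $H_3\in\Omega^3(M;L)$, such that

$$H=H_3+\hat F\wedge\theta,\qquad \hat H=H_3+F\wedge\hat\theta \tag{4}$$

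are closed and represent $h,\hat h$ over $\mathbb R$. We show that every T-dual pair has one.

Choose $\theta$ and an invariant representative $H$, and write $H=H_3+\hat F\wedge\theta$. Its fibre integral $\hat F$ represents $\hat c$, so it is the curvature of some $\hat\theta$. The form $\hat H$ in (4) is then closed, and $\hat H-H=d(\theta\wedge\hat\theta)$.

Hence $\hat h_{\mathbb R}-[\hat H]$ is killed by both $\hat p^*$ and $\hat\pi_*$. By the Gysin sequence of $\hat p$, it equals $[F]\smile y$ for a real class $y$ with $(\deg y)[F]=0$.

If $[F]=0$, we are done. Otherwise $\deg y=0$, so $y$ is represented by a closed 1-form on $M$. Adding that form to $\hat\theta$ gives the triple.

### 5.3. Twisted cohomology

Fix any triple. The T-duality transformation is

$$T\omega=\int_{C/\hat X}e^{-\theta\wedge\hat\theta}\wedge p^*\omega,$$

with the convention that $\int\beta\wedge\theta=\beta$ for forms $\beta$ on $\hat X$. Rotating the fibres of $X$ preserves $\theta\wedge\hat\theta$ and the integral. So $T\Pi=T$, and $T$ vanishes on $\ker\Pi$.

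An invariant form is uniquely $a+b\wedge\theta$ with $a,b$ forms on $M$. Write it as $(a,b)$, and do the same on $\hat X$. Since $e^{-\theta\wedge\hat\theta}=1+\hat\theta\wedge\theta$,

$$T(a,b)=(b,a).$$

This is a bijection from the invariant part of $S^i(X)$ to that of $S^{i-1}(\hat X)$. By (4),

$$d_H(a,b)=\Big(da+H_3\wedge a+(-1)^{|b|}F\wedge b,\ \ db+H_3\wedge b+(-1)^{|a|}\hat F\wedge a\Big).$$

Exchanging $a\leftrightarrow b$ and $F\leftrightarrow\hat F$ exchanges the two components. Hence $Td_H=d_{\hat H}T$.

So $T$ is an isomorphism between the invariant subcomplexes and is zero on the complement. The complements on both sides are acyclic by Section 5.1. Therefore $T$ induces an isomorphism in twisted cohomology.

### 5.4. Conformal Courant algebroids

The bundle $TX\oplus(L\otimes T^*X)$ has the $L$-valued pairing $\langle z+\zeta,z'+\zeta'\rangle=\zeta(z')+\zeta'(z)$ and the bracket

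$$[z+\zeta,z'+\zeta']_H=[z,z']+\mathcal L_z\zeta'-\iota_{z'}d\zeta-\iota_{z'}\iota_zH. \tag{5}$$

Both signs of the last term occur in [B1]. They give isomorphic structures, through $z+\zeta\mapsto z-\zeta$ and $-1$ on $L$.

A section $s=z+\zeta$ acts on forms by $\gamma_s=\iota_z+\zeta\wedge{}$. With graded commutators, Cartan's formulas give $[d_H,\gamma_s]=\mathcal L_z+(d\zeta+\iota_zH)\wedge{}$, and hence

$$[[d_H,\gamma_s],\gamma_{s'}]=\gamma_{[s,s']_H}. \tag{6}$$

The invariant sections form the conformal Courant algebroid $\mathcal E(X,H)$ over $M$. Each is uniquely

$$s=w^{\mathrm{hor}}+f\partial+g\theta+\eta,\qquad w\in\Gamma(TM),\ f\in\Gamma(V),\ g\in\Gamma(\hat V),\ \eta\in\Omega^1(M;L).$$

Its anchor is $w$, and it acts on $L$ by the flat derivative along $w$. The pairing is $\eta(w')+\eta'(w)+fg'+f'g$.

Let $\Phi:\mathcal E(X,H)\to\mathcal E(\hat X,\hat H)$ exchange $f$ and $g$. It preserves the anchor, the action on $L$, and the pairing. Moreover,

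$$\gamma_s(a,b)=\Big(\iota_wa+\eta\wedge a+(-1)^{|b|}fb,\ \ \iota_wb+\eta\wedge b+(-1)^{|a|}ga\Big),$$

so $T\gamma_s=\gamma_{\Phi s}T$ on invariant forms.

An invariant section is determined by its action on invariant forms. Conjugating (6) by $T$ therefore gives $\Phi[s,s']_H=[\Phi s,\Phi s']_{\hat H}$. This proves (c) and completes the proof of the theorem. ∎

## Appendix. Exact conformal Courant algebroids

For completeness we prove the other result announced in [B1], its Proposition 2.8. It is independent of the theorem above, and the argument is essentially Ševera's [S].

A conformal Courant algebroid is a Leibniz algebroid $(E,[\,,],\rho)$ with a nondegenerate symmetric pairing valued in a line bundle $L$, and an $E$-connection $\nabla$ on $L$, such that

$$\nabla_s\langle t,u\rangle=\langle[s,t],u\rangle+\langle t,[s,u]\rangle,\qquad [s,t]+[t,s]=\nabla\langle s,t\rangle. \tag{7}$$

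It is *exact* if $0\to L\otimes T^*M\xrightarrow{\rho^*}E\xrightarrow{\rho}TM\to0$ is exact.

**Proposition.** *Exact conformal Courant algebroids on $M$ are classified by a flat line bundle $L$ and a class in $H^3(M;L)$, taken up to a nonzero real factor.*

*Proof.* Every section $\ell$ of $L$ is locally of the form $\langle s,t\rangle$. Applying $\rho$ to the second identity in (7) gives $\rho(\nabla\ell)=0$. By exactness, $\nabla$ comes from an ordinary connection on $L$. The first identity, applied twice, and the Leibniz identity give $[\nabla_s,\nabla_t]=\nabla_{[s,t]}$. So this connection is flat.

The subbundle $\ker\rho$ is isotropic of half rank, so it has an isotropic complement. This identifies $E$ with $TM\oplus(L\otimes T^*M)$, with the standard pairing. Let $[\,,]_0$ be the bracket (5) on $M$ with $H=0$, and consider

$$\langle[s,t]_0-[s,t],\,u\rangle.$$

Both brackets satisfy (7), so this expression is skew in $(s,t)$ and in $(t,u)$. It is linear over functions in $u$. It vanishes when $\rho u=0$, because the two brackets have the same image under $\rho$. So it is an $L$-valued 3-form $H$, and $[\,,]=[\,,]_H$.

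By Cartan's formulas, every $[\,,]_H$ satisfies all the axioms except possibly the Leibniz identity. The defect in that identity is, up to sign, the contraction of $dH$ with the three anchors. So the axioms hold exactly when $dH=0$.

Changes of isotropic complement are given by $L$-valued 2-forms $\beta$, and they change $H$ by $\pm d\beta$. Any isomorphism is a flat isomorphism of the line bundles followed by such a change. Finally, the flat automorphisms of $L$ are the nonzero constants. ∎
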